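\documentclass[12pt,aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Late-Time Tails of a Massive Scalar Field: Complete Expansion of Each Multipole and Generic Failure of the $t^{-5/6}$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study {\it analytically} the late-time decay of a massive scalar field outside a Reissner-Nordstr\"om black hole. Each multipole is known to decay as $t^{-5/6}$. We prove that the field itself does {\it not}. For generic smooth initial data of compact support, the maximum of $t^{5/6}|\phi|$ over any fixed sphere is unbounded in time: for every $\beta<1/3$ it exceeds $\exp[(\ln\ln t)^{\beta}]$ at arbitrarily late times. The proof rests on an {\it exact} formula for the Green's function near the mass threshold. This formula also gives the tail of each multipole to all orders in $t^{-1/3}$, with an explicit $t^{-7/6}$ term. For an extremal black hole it gives the tail up to $O(t^{-2})$.
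\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

The rate at which a black hole loses a massive scalar hair matters on both sides of the horizon. Outside, it sets the pace of the approach to the {\it no-hair} state. Inside, the tail that has crossed the horizon drives {\it mass inflation} \cite{Poisson}. For massless fields the higher multipoles decay faster, so the lowest one governs the whole field \cite{Price}. For massive fields, Hod and Piran \cite{HodPiran} derived an oscillatory $t^{-(l+3/2)}$ tail at intermediate times. Their simulations showed a slower decay afterwards, which they described as slower than any power. They left its analysis open.

Koyama and Tomimatsu \cite{Koyama} argued that the final tail is $t^{-5/6}$ for every $l$, and simulations support this \cite{Burko}. The strongest results so far concern subextremal black holes. Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} proved that each multipole equals $t^{-5/6}$ times a bounded oscillating series, up to $O(t^{-1+\epsilon})$. Shlapentokh-Rothman and Van de Moortel \cite{SV} proved that the sum of all the multipoles is $O(t^{-5/6+1/23})$, and that it is $O(t^{-5/6+\epsilon})$ if the exponent pair conjecture of number theory holds. Massive vector and Dirac fields were recently treated in \cite{Gunara,Chen}, and the extremal scalar case was studied numerically in \cite{Lucietti}.

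These works leave open whether the field itself is $O(t^{-5/6})$. We show that it is not. For generic smooth data of compact support, at every fixed radius,
\begin{equation}\label{main}
\limsup_{t\to\infty}\ t^{5/6}\,e^{-(\ln\ln t)^{\beta}}\max_{\theta,\varphi}|\phi|=\infty
\end{equation}
for every $0<\beta<1/3$. In particular, the $\epsilon$ in the conditional bound of \cite{SV} cannot be removed. We also sharpen the result of \cite{PSV}: we reduce its remainder to $O(t^{-7/6})$, continue the expansion to all orders, and treat extremal black holes.

Several of our tools are borrowed. The rotation of $r$ into the complex plane is complex scaling \cite{Aguilar}, and monodromy was applied to black-hole perturbations in \cite{Motl}. The form of our Green's function is familiar from quantum defect theory \cite{Seaton}, and its leading order appears in \cite{Koyama,PSV}. The phase alignment of Sec.~\ref{Sec5B} adapts a method developed for the lattice-point problem of the circle \cite{Ingham,Corradi}.

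Section \ref{Sec2} specifies the system, and Sec.~\ref{Sec3} reduces the problem to frequencies near the field's mass. In Sec.~\ref{Sec4} we derive the threshold formula and the tail of a single multipole. In Sec.~\ref{Sec5} we turn to the full field and prove Eq.~(\ref{main}). Section \ref{Sec6} collects the results and their limitations.

\section{Description of the system}\label{Sec2}

The background has mass $M>0$, charge $|Q|\le M$ and outer horizon $r_+$:
\begin{equation}
ds^2=D(-dt^2+dy^2)+r^2d\Omega^2,\qquad D=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad dy=\frac{dr}{D}\ .
\end{equation}
The field is real and obeys $\Box\phi=m^2\phi$, with arbitrary $m>0$. We expand $r\phi=\sum\psi_lY_l$ in real orthonormal spherical harmonics, suppressing the second index. Each $\psi=\psi_l$ satisfies
\begin{equation}\label{wave}
\psi_{,tt}-\psi_{,yy}+V\psi=0,\qquad V=D\left[m^2+\frac{l(l+1)}{r^2}+\frac{D_{,r}}{r}\right]>0\ .
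\end{equation}
The data at $t=0$ are smooth and supported in a compact interval of $y$. Since $V>0$, conservation of energy keeps $\psi$ bounded at each fixed $y$.

The letter $C$ denotes constants that may change from line to line. They may depend on $l$ in Secs.~\ref{Sec3} and \ref{Sec4}, but not in Sec.~\ref{Sec5}.

\section{Formalism}\label{Sec3}

\subsection{The Green's function}

Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Then $\chi\psi$ solves Eq.~(\ref{wave}) with a smooth source $S$ of compact support. Its transform $\tilde S=\int Se^{i\omega t}dt$ is smooth and rapidly decreasing for real $\omega$. For ${\rm Im}\,\omega>0$,
\begin{equation}\label{green}
F(\omega)\equiv\int\chi\psi\,e^{i\omega t}dt=\int G(y,x;\omega)\tilde S(x,\omega)\,dx,\qquad
G=-\frac{\tilde\psi_1(y_<)\tilde\psi_2(y_>)}{W(\tilde\psi_1,\tilde\psi_2)}\ .
\end{equation}
Here $y_<$ and $y_>$ are the smaller and the larger of $x,y$, and $W(u_1,u_2)=u_1u_{2,y}-u_2u_{1,y}$. The functions $\tilde\psi_i$ solve $\tilde\psi_{,yy}=(V-\omega^2)\tilde\psi$. The first behaves as $e^{-i\omega y}$ at the horizon, and the second decays at infinity.

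For real $\omega\ne0,\pm m$ we use their boundary values, so that $\tilde\psi_2$ is outgoing when $|\omega|>m$. Since $F(-\omega)=\overline{F(\omega)}$, we take $\omega\ge0$. For real $\omega$ the flux $J[\tilde\psi]={\rm Im}(\overline{\tilde\psi}\,\tilde\psi_{,y})$ is independent of $y$, and $J[\tilde\psi_1]=-\omega$.

The function $\xi=D^{1/2}\tilde\psi$ obeys $\xi_{,rr}+P\xi=0$, where
\begin{equation}\label{P}
\begin{split}
P&=\frac{\omega^2}{D^2}-\frac{m^2}{D}-\frac{l(l+1)}{r^2D}+\frac{M^2-Q^2}{r^4D^2}\\
&=\omega^2-m^2+\frac{2M(2\omega^2-m^2)}{r}+O\!\left[\frac{(l+1)^2}{r^2}\right].
\end{split}
\end{equation}
Wronskians and fluxes are the same for $\xi(r)$ and $\tilde\psi(y)$, and we identify the two forms of a solution. Note that $P$ is holomorphic and {\it single-valued} in $|r|>r_+$.

We shall use the standard theorem on irregular singular points (\cite{Olver}, Chap.~7, Theorem 2.1). For $\omega^2\ne m^2$ it provides two solutions
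\begin{equation}\label{formal}
e^{\pm\varpi r}r^{\mp\nu}[1+O(1/r)],\qquad \varpi=\sqrt{m^2-\omega^2},\qquad \nu=\frac{M(2\omega^2-m^2)}{\varpi}\ .
\end{equation}
Each has this form in the closed sector of opening $2\pi$ centred on its direction of fastest decay.

\subsection{Decaying solutions along a ray}\label{Sec3B}

Consider $\xi_{,\rho\rho}=p\,\xi$ for $\rho\ge\rho_0\ge1$. Here $p=p_0(\rho)+Ep_1(\rho)$ is complex and continuous, and $E$ ranges over a real interval. Suppose that
\begin{equation}\label{hyp}
|p_1|\le C_0,\qquad {\rm Re}\,p\ge c_0/\rho>0\ .
\end{equation}
We claim that there is a unique decaying solution with $\xi(\rho_0)=1$, that it is smooth in $E$, and that
\begin{equation}\label{lemma}
|\partial_E^j\xi|\le C_j\,\rho_0^{\,j}\,e_{\mu_j}(\rho),\qquad e_\mu(\rho)\equiv\exp[-\mu(\sqrt\rho-\sqrt{\rho_0})]\ ,
\end{equation}
where $C_j$ and $\mu_j>0$ depend only on $j$, $c_0$ and $C_0$.

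If $\mu^2+\mu\le2c_0$, then $e_\mu''\le(c_0/2\rho)e_\mu$. Let $\xi''=p\xi+H$ on $[\rho_0,\rho_1]$, with $|H|\le(c_0/2\rho)Ce_\mu$, and let $|\xi|\le Ce_\mu$ at both ends. Then $|\xi|\le Ce_\mu$ throughout. Indeed, at a positive maximum of $|\xi|-Ce_\mu$ we would have
\begin{equation}\label{kato}
|\xi|''\ge({\rm Re}\,p)|\xi|-|H|>Ce_\mu''\ ,
\end{equation}
which is impossible.

The case $C=0$ shows that the problem with $H=0$, $\xi(\rho_0)=1$ and $\xi(\rho_1)=0$ is uniquely solvable. Its solution is therefore smooth in $E$. For $j\ge1$, $\partial^j_E\xi$ vanishes at both ends and has the source $H=jp_1\partial_E^{j-1}\xi$. Take $\mu_j=2^{-j}\mu$ and use $\rho\,e_{\mu_j}\le C\rho_0$. Induction gives Eq.~(\ref{lemma}) uniformly in $\rho_1$, and the Arzel\`a-Ascoli theorem lets us send $\rho_1\to\infty$. Uniqueness holds because the modulus of any solution is convex. Finally, the equation on $[\rho_0,\rho_0+1]$ converts Eq.~(\ref{lemma}) into bounds on $\partial_E^j\xi_{,\rho}(\rho_0)$.

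In all applications $E=\omega^2$.

\subsection{Frequencies away from the threshold}\label{Sec3C}

\begin{enumerate}
\item {\it The solution $\tilde\psi_2$.} For $|\omega|<m$, condition (\ref{hyp}) holds far out on the real axis, with $p=-P$. For $\omega\ge\omega_1>m$, it holds uniformly, with $p=P$, on a vertical half-line that starts at a large real $r_1$. The outgoing solution decays along this line. Hence $\tilde\psi_2$ can be chosen smooth in $\omega$ for $\omega\ne m$. On compact intervals of real $y$, each of its $\omega$-derivatives grows at most polynomially as $\omega\to\infty$.

\item {\it The solution $\tilde\psi_1$.} The function $h=e^{i\omega y}\tilde\psi_1$ satisfies
\begin{equation}\label{volterra}
h(y)=1+\int_{-\infty}^y\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,V(x)h(x)\,dx\ ,
\end{equation}
so that $|h-1|\le\exp(\omega^{-1}\int_{-\infty}^yV)-1$. For $|Q|<M$, $V$ decays exponentially at the horizon. Iteration then bounds $h$ and each of its $\omega$-derivatives, uniformly for real $\omega$ and for $y$ bounded above.

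For $|Q|=M$, put $s=1/(r-M)$ and $R=\tilde\psi/r$. Then
\begin{equation}\label{ext}
R_{,ss}+\left[\omega^2r^4-\frac{m^2r^2+l(l+1)}{s^2}\right]R=0\ .
\end{equation}
Since $y\sim-M^2s$, the ingoing solution is the one that decays as ${\rm Im}\,s\to+\infty$. For $\omega\ge\omega_1>0$, condition (\ref{hyp}) holds on a vertical half-line from a large real $s_1$. This gives a multiple of $\tilde\psi_1$ that is smooth in $\omega$, with polynomial bounds. The normalization does not affect $G$.

\item {\it The Wronskian.} For $\omega>0$, $\omega\neq m$, we have $J[\tilde\psi_1]<0\le J[\tilde\psi_2]$, so $W\ne0$. The imaginary part of $W/\tilde\psi_1\tilde\psi_2$ at $r_1$ gives $|W|\ge\omega|\tilde\psi_1\tilde\psi_2|/|h|^2$, which bounds $1/W$ at large $\omega$. At $\omega=0$ the equation has no bounded solution, because $V>0$, so again $W\ne0$.

\item {\it Zero frequency for $|Q|=M$.} On the ray $s=i\rho$, Eq.~(\ref{ext}) has $p=\omega^2r^4+[m^2r^2+l(l+1)]/\rho^2$. For large $\rho_0$ and $|\arg\omega|\le\pi/8$ we have ${\rm Re}\,p>c_1^2|\omega|^2$, with $c_1>0$. We repeat the comparison (\ref{kato}) with an exponential in place of $e_\mu$. It gives a solution $R_\omega$ with $R_\omega(\rho_0)=1$ and $|R_\omega|\le e^{-c_1|\omega|(\rho-\rho_0)}$, which is holomorphic in $\omega$ by Montel's theorem.

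At $\omega=0$ the point $s=\infty$ is a regular singular point, with exponents $\frac12\pm[(l+\frac12)^2+M^2m^2]^{1/2}$. Its decaying solution, normalized by $R_0(\rho_0)=1$, obeys $|R_0|\le1$ by convexity. Green's identity gives
\begin{equation}
R_{\omega,\rho}(\rho_0)-R_{0,\rho}(\rho_0)=-\omega^2\int_{\rho_0}^\infty r^4R_\omega R_0\,d\rho=O(|\omega|)\ .
\end{equation}
Cauchy's estimates and $W(0)\ne0$ now give $\partial_\omega^j[F(\omega)-F(0)]=O(|\omega|^{1-j})$ for real $\omega$. This holds for both signs of $\omega$, since $F(0)$ is real. We cut the Fourier integral smoothly at $|\omega|\sim1/t$ and integrate the outer part by parts three times. These frequencies then contribute $O(t^{-2})$.
\end{enumerate}

We shall see in Sec.~\ref{Sec4A} that $F$ is bounded near $\pm m$. It is therefore integrable. The difference between $\chi\psi$ and the inverse transform of $F$ is bounded and has its spectrum in $\{0,\pm m\}$, so it is a combination of $1$ and $e^{\pm imt}$. It tends to zero as $t\to-\infty$, and so it vanishes.

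Let $\eta$ be a smooth real cutoff, supported in $(-1,1)$ and equal to 1 near 0. For small $\delta>0$ define
\begin{equation}\label{Psi}
\Psi(t)=\frac1{2\pi}\int\eta\!\left(\frac{\omega-m}{\delta}\right)F(\omega)e^{-i\omega t}d\omega\ .
\end{equation}
Thus, $\psi-2\,{\rm Re}\,\Psi$ decays faster than any power if $|Q|<M$, and is $O(t^{-2})$ if $|Q|=M$.

\section{The late-time behaviour of a single multipole}\label{Sec4}

\subsection{An exact formula at the threshold}\label{Sec4A}

Along the ray $r=\rho e^{3\pi i/4}$ we have $p=iP$. The term $\omega^2-m^2$ does not contribute to ${\rm Re}\,p$, {\it whatever its sign}:
\begin{equation}\label{ray}
{\rm Re}\,p=\frac{\sqrt2M(2\omega^2-m^2)}{\rho}+O\!\left[\frac{(l+1)^2}{\rho^2}\right]\ge\frac{Mm^2}{\rho}\ .
\end{equation}
This holds for $\omega$ in a fixed interval around $m$ and for $\rho\ge\rho_0$, where $\rho_0$ is a large fixed multiple of $(l+1)^2$. Let $f$ be the decaying solution of Sec.~\ref{Sec3B}, continued analytically in $r$. It is smooth in $\omega$ {\it through} the threshold.

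At $\omega=m$ the theorem behind Eq.~(\ref{formal}) applies in the variable $\sqrt r$. It shows that on the positive axis $f$ is asymptotic to a multiple of $r^{1/4}\exp(im\sqrt{8Mr})$. Hence $J[f]>0$ at $\omega=m$, and therefore also nearby. We rescale $f$ so that $J[f]=1$, which means $W(\bar f,f)=2i$.

For $\omega>m$, Eq.~(\ref{formal}) shows that $f$ is outgoing, so we may take $\tilde\psi_2=f$.

For $\omega<m$ it shows that $f\sim f_0e^{\varpi r}r^{-\nu}$ throughout $0\le\arg r\le2\pi$, with a constant $f_0\ne0$. Since $P$ is single-valued, $\hat f(r)=f(re^{2\pi i})$ is again a solution. So is $\bar f(r)=\overline{f(\bar r)}$. In the sector $-2\pi\le\arg r\le0$,
\begin{equation}
\hat f\sim f_0e^{-2\pi i\nu}e^{\varpi r}r^{-\nu},\qquad \bar f\sim\bar f_0\,e^{\varpi r}r^{-\nu}\ .
\end{equation}
Both decay along $\arg r=-\pi$, so $\hat f=\zeta\bar f$ with $|\zeta|=1$. The factor $\zeta=W(\hat f,f)/2i$ is smooth up to $\omega=m$. On the positive axis the growing parts of $f$ and $e^{2\pi i\nu}\hat f$ cancel. Therefore
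\begin{equation}\label{psi2}
\tilde\psi_2=f-\zeta e^{2\pi i\nu}\bar f\qquad(\omega<m)\ .
\end{equation}
This solution is nonzero because $f$ and $\bar f$ are independent.

Write $\tilde\psi_1=a\bar f+bf$ and $\gamma=-\zeta b/a$. Conservation of flux gives $|a|^2-|b|^2=\omega$, so $|\gamma|<1$. For $\omega<m$ the Wronskian is $2ia(1-\gamma e^{2\pi i\nu})$. Let $G_0=-\tilde\psi_1(y_<)f(y_>)/2ia$, which is smooth through $\omega=m$. Then $G=G_0$ for $\omega>m$, while Eqs.~(\ref{green}) and (\ref{psi2}) give
\begin{equation}\label{exact}
G=G_0+\frac{\zeta\,\tilde\psi_1(y)\tilde\psi_1(x)}{2ia^2}\sum_{q=1}^\infty\gamma^{q-1}e^{2\pi iq\nu}\qquad(\omega<m)\ .
\end{equation}
Thus, the whole singularity lies in the explicit function $\nu(\omega)$, and there is no error term.

The nonsmooth part of $F$ is $A(\omega)\sum_q\gamma^{q-1}e^{2\pi iq\nu}$, with $A$ smooth. At $\omega=m$ we define
\begin{equation}\label{defs}
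\gamma_l=\gamma,\qquad T_l=1-|\gamma_l|^2=\frac{m}{|a|^2},\qquad e^{i\vartheta_l}=-i\zeta\frac{|a|^2}{a^2},\qquad \Phi_l(y)=\tilde\psi_1(y,m)\ .
\end{equation}
Then $A(m)=T_le^{i\vartheta_l}c_l\Phi_l(y)/2m$, where
\begin{equation}\label{cl}
c_l=\int\Phi_l\,\tilde S(x,m)\,dx=\int\Phi_l(x)\,[\psi_{,t}-im\psi](0,x)\,dx\ .
\end{equation}
The second form follows from Green's identity for $\chi\psi$ and $\Phi_le^{imt}$.

\subsection{Late-time tail at a fixed radius}\label{Sec4B}

The smooth part of $F$ contributes to $\Psi$ less than any power of $1/t$. In the remaining part we put $\omega=m(1-u^2/2)$ and $\alpha=Mm$. Then
\begin{equation}
\nu=\frac{\alpha(1-2u^2+u^4/2)}{u\sqrt{1-u^2/4}}=\frac\alpha u+u\,\nu_1(u^2),\qquad \nu_1(0)=-\frac{15}{8}\alpha\ ,
\end{equation}
with $\nu_1$ smooth. Define
\begin{equation}\label{tau}
\tau=\tfrac32m(2\pi M)^{2/3}t^{1/3},\qquad u_q=\left(\frac{2\pi Mq}{t}\right)^{1/3}=\frac{3\pi\alpha q^{1/3}}{\tau},\qquad\Lambda_q=\tfrac23q^{2/3}\tau\ .
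\end{equation}
With $u=u_qz$, the $q$th term contributes to $\Psi$
\begin{equation}\label{Iq}
\frac{mu_q^2}{2\pi}e^{-imt}\int_0^\infty B_q(u_qz)\,e^{i\Lambda_q(z^2/2+1/z)}z\,dz,\qquad B_q(u)=\eta A\gamma^{q-1}e^{2\pi iqu\nu_1}\ .
\end{equation}
The amplitude is smooth on $u\ge0$. It obeys $|B_q^{(j)}|\le C_jq^jg^q$, where $g<1$ is the larger of $\frac12$ and the maximum of $|\gamma|$ on $[m-\delta,m]$.

For smooth $U$ of bounded support in $[0,\infty)$, and $\Lambda\ge1$,
\begin{equation}\label{sp}
\begin{split}
\int_0^\infty U e^{i\Lambda(z^2/2+1/z)}z\,dz=\sqrt{\frac{2\pi}{3\Lambda}}\,e^{3i\Lambda/2+i\pi/4}
\Big[&\sum_{j<k}\Lambda^{-j}(L_jU)(1)\\
&+O(\Lambda^{-k}\|U\|_{C^{2k+3}})\Big]\ ,
\end{split}
\end{equation}
where the $L_j$ are fixed differential operators and $L_0=1$. Near $z=1$ this is the stationary phase theorem (\cite{Hormander}, Theorem 7.7.5). Elsewhere we integrate by parts $k+3$ times. Each step brings a factor $(z-z^{-2})^{-1}$, which is $O(z^2)$ at zero and $O(1/z)$ at infinity. So there are no boundary terms, and the error constant is independent of the support of $U$.

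We shall need $L_1$ acting on a constant. With $x=z-1$ the phase is $\frac32+\frac32x^2-x^3+x^4-\cdots$, and the Gaussian average is $\langle x^2\rangle=i/3\Lambda$. The terms of order $1/\Lambda$ in the average of $(1+x)e^{i\Lambda(x^4-x^3)}$ reduce to $-\frac12\Lambda^2\langle x^6\rangle=5i/18\Lambda$.

Now take $U(z)=B_q(u_qz)$, and expand each $B_q^{(j)}(u_q)$ about $u=0$. Both $u_q$ and $1/\Lambda_q$ are proportional to $1/\tau$. Every coefficient and remainder carries at most a power of $q$ times $g^q$, so we may sum over $q$. For every $k\ge1$ we obtain
\begin{equation}\label{expansion}
\psi_l=Kt^{-5/6}\,{\rm Re}\Big[e^{-imt}\sum_{j=0}^{k-1}\tau^{-j}\sum_{q=1}^\infty C_{jq}\,e^{iq^{2/3}\tau}\Big]+O(t^{-5/6-k/3})\ ,
\end{equation}
with $K=(2\pi M)^{1/3}(6\pi m)^{-1/2}$. For $|Q|=M$ one adds $O(t^{-2})$ to the remainder. The $C_{jq}$ are independent of $t$ and decay exponentially in $q$.

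Since $A$ and $\gamma$ are smooth in $u^2$, we have $B_q'(0)=2\pi iq\nu_1(0)B_q(0)$. Hence
\begin{align}
C_{0q}&=e^{i(\vartheta_l+\pi/4)}c_l\,\Phi_l(y)\,T_l\,q^{1/3}\gamma_l^{q-1}\ ,\label{C0}\\
C_{1q}&=iC_{0q}\left[\frac{5}{12}\,q^{-2/3}-\frac{45}{4}\pi^2(Mm)^2q^{4/3}\right].\label{C1}
\end{align}
For $|Q|<M$ the term $j=0$ is the tail found in \cite{PSV}.

Thus, the tail at a fixed radius is a series in $t^{-1/3}$, without logarithms. The factor that gives its first correction is {\it independent} of $l$, of $Q$ and of the data.

\subsection{Late-time tail along the outer horizon}\label{Sec4C}

Let $|Q|<M$. To the left of the support of $S$ we have $F=e^{-i\omega y}hF_H$, where $F_H=-W^{-1}\int\tilde\psi_2\tilde S\,dx$. By Eq.~(\ref{volterra}), $h\to1$ boundedly as $y\to-\infty$. At fixed $v=t+y$, dominated convergence gives
\begin{equation}
\psi\big|_{r_+}=\frac1{2\pi}\int F_H(\omega)e^{-i\omega v}d\omega\ .
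\end{equation}
The function $F_H$ differs from $F$ only by the missing factor $\tilde\psi_1(y)$.

Thus, Eqs.~(\ref{expansion})--(\ref{C1}) hold along the horizon, with $t$ replaced by $v$ and $\Phi_l(y)$ by 1. The same replacement applies throughout Sec.~\ref{Sec5}.

\section{The late-time behaviour of the full field}\label{Sec5}

Put $N=1/T_l$. The leading tail of $\psi_l$ is governed by
\begin{equation}
\Sigma_l(\tau)=\sum_{q\ge1}d_q\,e^{iq^{2/3}\tau},\qquad d_q=N^{-1}q^{1/3}\gamma_l^{q-1},\qquad|\gamma_l|^2=1-\frac1N\ .
\end{equation}
This sum has about $N$ significant terms, of size $N^{-2/3}$. We show that $N$ grows faster than exponentially with $l$, and that many of the terms occasionally add in phase.

\subsection{Large multipoles}\label{Sec5A}

Here $\omega=m$. Each of the three terms of $V$ increases on a fixed interval adjacent to $r_+$. For large $l$, $V$ reaches $m^2$ within this interval, at a point $y_*$ that tends to $-\infty$.

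The quantity $|\Phi_{l,y}|^2+(m^2-V)|\Phi_l|^2$ equals $2m^2$ at the horizon and has derivative $-V_{,y}|\Phi_l|^2$. Hence $|\Phi_{l,y}(y_*)|\le\sqrt2\,m$. The real solution
\begin{equation}\label{w}
w(y)=m^{-1}\,{\rm Im}\big[\overline{\Phi_{l,y}(y_*)}\,\Phi_l(y)\big]
\end{equation}
satisfies $w(y_*)=1$, $w_{,y}(y_*)=0$ and $|w|\le\sqrt2|\Phi_l|$.

Fix $0<\kappa<1$. We have $V-m^2\ge Dl^2/r^2-2Mm^2/r$, and $r/y\to1$ at infinity. So there are $y_1$ and $\varepsilon>0$, independent of $l$, such that $V-m^2\ge(\kappa l/y)^2$ on $[y_1,\varepsilon l^2]$. For large $l$ we also have $V\ge m^2$ on $[y_*,y_1]$. Hence $w\ge1$ and $w_{,y}\ge0$ on $[y_*,\varepsilon l^2]$. For any fixed $y$, any fixed $\Gamma\ge0$ of compact support, and all large $l$, Eq.~(\ref{w}) gives
\begin{equation}\label{lower}
|\Phi_l(y)|\ge\frac1{\sqrt2},\qquad\left|\int\Phi_l\Gamma\,dx\right|\ge\frac1{\sqrt2}\int\Gamma\,dx\ .
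\end{equation}

Comparison with the equation $w_{,yy}=\kappa l(\kappa l-1)w/y^2$ gives
\begin{equation}\label{growth}
w(\varepsilon l^2)\ge\tfrac13(\varepsilon l^2/y_1)^{\kappa l}\ge l^{2\kappa l}e^{-Cl}\ .
\end{equation}
Between $y=\varepsilon l^2$ and the real point $r=\rho_0$ of Eq.~(\ref{ray}) we have $|V-m^2|\le C/l^2$. By Gronwall's inequality, $|\Phi_l|+l|\Phi_{l,y}|$ changes there by at most a factor $e^{Cl}$.

For real $r\ge\rho_0$ we have $P\ge Mm^2/r$ and $|\partial_r^jP|\le Cr^{-1-j}$ for $j\le2$. The error of the Liouville-Green approximation $P^{-1/4}\exp(i\int P^{1/2}dr)$, and of its derivative, is controlled by $\int_{\rho_0}^\infty P^{-1/4}|(P^{-1/4})_{,rr}|dr$ (\cite{Olver}, Chap.~6, Theorem 2.2). This integral is $O(1/l)$. So the outgoing solution of unit flux obeys
\begin{equation}\label{fbound}
|f|+l|f_{,y}|\le Cl^{1/2}\qquad\text{at } r=\rho_0\ .
\end{equation}
Since $\Phi_l=a\bar f+bf$ with $|b|<|a|$, Eqs.~(\ref{growth}) and (\ref{fbound}) give $|a|\ge l^{2\kappa l}e^{-Cl}$. As $N=|a|^2/m$ and $\kappa<1$ is arbitrary,
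\begin{equation}\label{N}
\ln N\ge[4-o(1)]\,l\ln l\ .
\end{equation}
For $|Q|<M$ this rate was found in \cite{SV}. The argument above also covers $|Q|=M$.

\subsection{Alignment of the phases}\label{Sec5B}

By Besicovitch's theorem \cite{Besicovitch}, the real cube roots of distinct cube-free positive integers are linearly independent over the rationals. Squaring permutes the cube-free integers modulo cubes. So the numbers $q^{2/3}$, with $q$ cube-free, are also independent.

For a finite set $\mathcal S$ of cube-free integers, form the Riesz product
\begin{equation}
\Pi(\tau)=\prod_{q\in\mathcal S}\left[1+\cos(q^{2/3}\tau+\arg d_q)\right]\ge0\ .
\end{equation}
Its frequencies are $\sum_{\mathcal S}\epsilon_qq^{2/3}$, with $\epsilon_q\in\{0,\pm1\}$. Any positive integer is $n=j^3q$ with $q$ cube-free, and then $n^{2/3}=j^2q^{2/3}$. By independence, $-n^{2/3}$ is a frequency of $\Pi$ only if $n\in\mathcal S$, and then in exactly one way. The long-time means are therefore
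\begin{equation}\label{means}
\langle\Pi\rangle=1,\qquad\langle\Pi\,\Sigma_l\rangle=\tfrac12\sum_{q\in\mathcal S}|d_q|\ .
\end{equation}

It follows that $\limsup|\Sigma_l|$ lies between half the sum of $|d_q|$ over the cube-free $q$ and the sum over all $q$. The cube-free integers have positive density, so both sums are comparable to $N^{1/3}$. Moreover, $\Sigma_l$ changes by $o(1)$ during one period of $e^{-imt}$. Equation (\ref{expansion}) then gives, for every $l$,
\begin{equation}\label{peak}
\limsup_{t\to\infty}t^{5/6}|\psi_l|\asymp K\,|c_l\Phi_l(y)|\,T_l^{-1/3}\ ,
\end{equation}
where $\asymp$ means equality up to absolute constant factors.

To obtain a rate we must also bound the time at which a peak occurs. Fix $0<\beta_1<1/3$ and, for large $N$, set
\begin{equation}
Z=(\ln N)^{1/\beta_1},\qquad X=\exp(e^Z),\qquad k=\lfloor\ln N/\ln Z\rfloor\ .
\end{equation}
Let $\mathcal S$ consist of the products of $k$ distinct primes from $(Z/2,Z]$. There are at least $Z/(3\ln Z)$ such primes. Since $\binom nk\ge(n/k)^k$,
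\begin{equation}
|\mathcal S|\ge(Z^{1-\beta_1}/3)^k=N^{1-\beta_1-o(1)}\ .
\end{equation}
Each $q\in\mathcal S$ lies between $(Z/2)^k=N^{1-o(1)}$ and $N$. Hence $|d_q|\ge q^{1/3}/2N=N^{-2/3-o(1)}$.

We now replace the means (\ref{means}) by averages over $[X,2X]$. The terms of $\Sigma_l$ with index above $N^2$ sum to $o(1)$, and we drop them. Every remaining frequency $\lambda$ of $\Pi$ or $\Pi\Sigma_l$ is an algebraic integer. It lies in the field generated by the cube roots of the $\pi(Z)$ primes up to $Z$ and of one further integer. Its degree is thus at most $3^{\pi(Z)+1}$, and its conjugates have modulus at most $N^2$. If $\lambda\ne0$, its norm has modulus at least 1, so
\begin{equation}
\ln(1/|\lambda|)\le2\cdot3^{\pi(Z)+1}\ln N=e^{o(Z)}\ .
\end{equation}
The average of $e^{i\lambda\tau}$ over $[X,2X]$ has modulus at most $2/(X|\lambda|)$. The moduli of all the coefficients sum to at most $2^NN^2$, whose logarithm is also $e^{o(Z)}$. Since $\ln X=e^Z$, the two averages differ from the means by $o(1)$. Thus,
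\begin{equation}\label{align}
\max_{X\le\tau\le2X}|\Sigma_l(\tau)|\ge N^{1/3-\beta_1-o(1)}\ .
\end{equation}

\subsection{Dependence of the remainder on $l$}\label{Sec5C}

Because $X$ is so large, crude bounds on the remainder suffice. Call a quantity {\it moderate} if it is at most $\exp[(\ln N)^C]$ for all large $l$. Powers of $N$ are moderate. By Eq.~(\ref{N}), so is the exponential of any power of $l$.

In Eq.~(\ref{ray}) the constants $c_0$ and $C_0$ are independent of $l$, and $\rho_0=O(l^2)$. The unnormalized $f$ and $\hat f$ are carried to a fixed interval of $y$ along paths of length $O(l^2)$, on which $P=O(l^2)$. By Eq.~(\ref{lemma}) and Gronwall's inequality, their Cauchy data are moderate, together with any fixed number of $\omega$-derivatives.

The same holds for $\tilde\psi_1$. For $|Q|<M$ this follows from Eq.~(\ref{volterra}). For $|Q|=M$ we use Eq.~(\ref{ext}) with $s_1=O(l)$, and multiply the solution by the constant that makes it equal to $\Phi_l$ at $\omega=m$. That constant is moderate by Eq.~(\ref{volterra}). The derivatives of $\tilde S$ are bounded uniformly in $l$, since $\phi$ is smooth for $0\le t\le1$.

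Three quantities occur in denominators: the flux $J$ of the unnormalized $f$, the coefficient $a$, and $1-|\gamma|^2$. At $\omega=m$ we have $|a|^2=mN$ and $1-|\gamma|^2=1/N$. As for $J$, the unnormalized $f$ equals 1 at $\rho_0e^{3\pi i/4}$. By Gronwall's inequality, the reciprocal of $|f|+l|f_{,y}|$ at $r=\rho_0$ is moderate. By Eq.~(\ref{fbound}) this sum is at most $C(lJ)^{1/2}$. So $1/J$ is moderate.

Treating $J$, $a$ and $\gamma$ in turn, we can therefore choose $\delta=\delta_l$, with $1/\delta_l$ moderate, so that $J$, $|a|$ and $1-|\gamma|^2$ stay above half their threshold values on the support of the cutoff. The constants in the expansion of $\Psi$ in Sec.~\ref{Sec4B} are polynomial in finitely many of the above bounds, in $1/\delta_l$ and in $1/(1-g)\le4N$. Thus, for $t\ge C$,
\begin{equation}\label{uniform}
\left|\,t^{5/6}|\Psi(t)|-\tfrac12K|c_l\Phi_l(y)\Sigma_l(\tau)|\,\right|\le\mathcal E_l\,t^{-1/3}\ ,
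\end{equation}
with $\mathcal E_l$ moderate.

\subsection{Failure of the $t^{-5/6}$ law}\label{Sec5D}

Suppose that the upper limit in Eq.~(\ref{main}) is finite at some radius, for some $0<\beta<1/3$. We project on $Y_l$. Uniformly in $l$, $\chi\psi_l$ is then bounded, and at late times $|\psi_l|\le Ct^{-5/6}\exp[(\ln\ln t)^\beta]$.

By Eq.~(\ref{Psi}), $\Psi$ is the convolution of $\chi\psi_l$ with $\delta_le^{-imt}\check\eta(\delta_lt)$, where $\check\eta$ is the inverse transform of $\eta$. This kernel decreases rapidly, and its $L^1$ norm is independent of $l$. Splitting the convolution at a time lag of $t/2$ gives
\begin{equation}\label{upper}
|\Psi(t)|\le Ct^{-5/6}\exp[(\ln\ln2t)^\beta]+C(\delta_lt)^{-2}\ .
\end{equation}

Choose $\beta<\beta_1<1/3$, and let $t$ be the time of the peak (\ref{align}). Then $t$ is of order $X^3$, so $\ln\ln2t=Z+O(1)$. The exponential in Eq.~(\ref{upper}) is $N^{o(1)}$, because $Z^\beta=(\ln N)^{\beta/\beta_1}$. Any moderate quantity times $t^{-1/3}$ tends to zero. Equations (\ref{lower}), (\ref{align}), (\ref{uniform}) and (\ref{upper}) then give $|c_l|\le N^{-1/3+\beta_1+o(1)}$. We insert Eq.~(\ref{N}) and let $\beta_1\to\beta$:
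\begin{equation}\label{necessary}
|c_l|\le l^{-[4/3-4\beta-o(1)]\,l}\qquad(l\to\infty)\ .
\end{equation}

We have thus proved the following. {\it Let $|Q|\le M$, $m>0$ and $0<\sigma<4/3$. Suppose that the coefficients (\ref{cl}) satisfy $|c_l|\ge l^{-\sigma l}$ for infinitely many $l$. Then Eq.~(\ref{main}) holds at every radius $r>r_+$, for every $0<\beta<1/3-\sigma/4$. If $|Q|<M$, it also holds along the outer horizon, with $v$ in place of $t$.}

In particular, if $|c_l|>e^{-l}$ infinitely often, then every $\beta<1/3$ is allowed. It remains to show that such data are the rule.

For explicit examples take $\phi=0$ and $r\phi_{,t}=\Gamma(y)\Theta(\theta,\varphi)$, with a nonzero bump $\Gamma\ge0$. Let $\Theta_l$ be the harmonic coefficients of $\Theta$. By Eq.~(\ref{lower}), $|c_l|\ge|\Theta_l|\int\Gamma\,dy/\sqrt2$ for large $l$. Exponential decay of the $\Theta_l$ makes $\Theta$ real-analytic. So every smooth $\Theta$ that is not analytic qualifies, for instance any nonzero profile that vanishes on an open set. The analytic profile $\Theta=(\frac54-\cos\theta)^{-1/2}=\sum2^{-l}P_l(\cos\theta)$ qualifies as well.

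Finally, consider all smooth data supported in a fixed interval of $y$, with the $C^\infty$ topology. For each $n$, the set of data with $|c_l|>e^{-l}$ for some $l\ge n$ is open. It is also dense. Indeed, adding $Ce^{-l}\Gamma Y_l$ to $r\phi_{,t}$ changes $c_l$ by more than $2e^{-l}$, and this perturbation tends to zero in $C^\infty$ as $l\to\infty$. By Baire's theorem the intersection of these sets is a dense $G_\delta$.

Thus, Eq.~(\ref{main}) holds for {\it generic} data, for every $\beta<1/3$.

\section{Summary and physical implications}\label{Sec6}

We have followed the decay of a massive scalar hair into its final stage, with two main results.

Each multipole has the expansion (\ref{expansion}). For $|Q|<M$ it holds to all orders, at a fixed radius and along the outer horizon. For $|Q|=M$ it holds at a fixed radius through the order $t^{-11/6}$. The remainder after the leading term is $O(t^{-7/6})$, and so it is {\it integrable}. The lack of an integrable remainder on the horizon was noted in \cite{PSV} as an obstacle to applying the tail to the black-hole interior.

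The full field generically {\it violates} the $t^{-5/6}$ bound that each of its multipoles obeys. The mechanism has a simple interpretation. Matter with binding energy $mu^2/2$ moves on an elongated Kepler orbit of period $2\pi M/u^3$. By Eq.~(\ref{tau}), the $q$th term of the tail is matter that completes its $q$th orbit at time $t$. At each return it crosses the centrifugal barrier with probability $T_l$, so about $1/T_l$ returns contribute. Usually their phases are unrelated, and the root mean square of $\Sigma_l$ is of order $T_l^{1/6}$. Occasionally they align, and $|\Sigma_l|$ reaches the order $T_l^{-1/3}$. A stronger barrier therefore lowers the typical tail but {\it raises} its peaks.

For $|Q|<M$, the growth of the peaks of $t^{5/6}|\phi|$ is now confined between $\exp[(\ln\ln t)^{1/3-\epsilon}]$ and the bound $t^{1/23}$ of \cite{SV}. We have not determined its true size. The peaks that we exhibit occur at extremely late times, so they do not conflict with the simulations. Our method uses the analyticity of the metric and data supported outside the horizon, whereas the leading term in \cite{PSV} needs neither. We have not treated the horizon of an extremal black hole.

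\end{document}
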